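\documentclass[11pt,twoside,reqno]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Prob}{\mathcal{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cat}{\mathsf{cat}}
\newcommand{\tc}{\mathsf{TC}}

\begin{document}

\title[Topological complexity in the medial regime]
{A short proof that medial regime random simplicial complexes have
topological complexity two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a random simplicial complex in the medial regime has
topological complexity exactly $2$, a.a.s. Barmak and Farber proved the upper
bound, and obtained equality for homogeneous complexes when the number of
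vertices runs through a set of density one. Our argument needs neither
restriction. It consists of an induction on links, which gives high
connectivity, and a recursion over skeleta, which shows that the Euler
characteristic is large in absolute value.
\end{abstract}

\maketitle

\section{Introduction}

A random simplicial complex on the vertex set $[n]=\{1,\dots,n\}$ can be grown
one dimension at a time: a simplex $\sigma$ whose boundary is already present is
added with probability $p_\sigma$. This is the lower multi-parameter model of
\cite{CF}, \cite{FMN}. The model is in the {\it medial regime} \cite{FM} if the
numbers $p_\sigma$ stay bounded away from $0$ and $1$ as $n\to\infty$.

This paper is concerned with the topological complexity $\tc(X)$ of such a
complex $X$. This homotopy invariant, defined by Farber \cite{Far0}, measures
the difficulty of planning motion in $X$. We normalise it so that a point has
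$\tc=0$. Farber \cite[Theorem 8.1]{Far} showed that in the medial regime
$\tc(X)\le 4$ asymptotically almost surely (a.a.s.), that is, with probability
tending to $1$ as $n\to\infty$. Barmak and Farber \cite[Theorem 16]{BF} lowered
the bound to $2$. Their main result \cite[Theorem 19]{BF} is that $\tc(X)=2$,
a.a.s., provided that all the $p_\sigma$ equal the same constant and $n$ is
confined to a certain set of density $1$. In \cite[\S10]{BF} they ask whether
each of these two conditions can be dropped.

Our main result is Theorem \ref{thm:main}, which says that {\it for any system
of parameters in the medial regime one has $\tc(X)=2$ with probability tending
to $1$ as $n\to\infty$ through all integers.} It contains both theorems of
\cite{BF} quoted above and answers both questions. The proof has two parts.

The first part shows that the connectivity of $X$ is at least half of its
dimension, whence $\tc(X)\le2$. Here we keep the strategy of \cite{BF}. In
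particular, the idea of coning off subcomplexes with at most $3^{r+1}$ faces
comes from their property $Q_r$, which refines ampleness \cite{EFM} and conicity
\cite{Bar}. Connectivity is deduced in \cite{BF} from the Nerve lemma, in the
manner of Kahle's work on clique complexes \cite{Kah}, and this requires control
of all multiple intersections of stars. We instead push a sphere into a single
star, one vertex at a time, and need to examine only one link at each step.

The second part gives $\tc(X)\ge2$. In \cite[\S\S6--9]{BF} this is done by
locating a critical dimension, finding intervals of values of $n$ on which the
expected face number in that dimension dominates its neighbours, computing the
density of these intervals and estimating variances. We replace all four steps
by one observation. Given the $(k-1)$-skeleton, the number $f_k$ of
$k$-simplexes is a sum of independent Bernoulli variables, so the Euler
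characteristic of the $k$-skeleton is unlikely to be much smaller than
$\sqrt{f_k}$ in absolute value. If $|\chi(X)|$ were small, then, descending from
the top dimension, we would find that $X$ has too few simplexes in the middle
dimension. Anti-concentration of the Euler characteristic, by means of a single
last round of coin tosses, was used earlier by Markstr\"om and Pinto
\cite[\S5]{MP} for the uniform random complex.

No result of \cite{BF} is used in the proofs. Besides textbook material we rely
on three classical inequalities for $\cat$ and $\tc$, stated in
\S\ref{sec:tc}.

\section{Extendability and high connectivity}

\subsection{Extendable complexes}
All simplicial complexes are finite, and the empty set counts as a face of each
of them. We write $|L|$ for the number of faces of $L$, the empty one included,
and abbreviate $\sigma\cup\{x\}$ to $\sigma\cup x$. A space is {\it
$r$-connected}, where $r\ge-1$, if it is non-empty and every map into it from a
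sphere $S^i$ with $0\le i\le r$ is null-homotopic.

\begin{definition}
Let $m\ge1$. A complex $K$ is {\it $m$-extendable} if for every subcomplex
$L\subseteq K$ with $|L|\le m$ there is a vertex $x$ of $K$, not in $L$, such
that $\sigma\cup x\in K$ for all $\sigma\in L$. We call $x$ an {\it apex} for
$L$.
\end{definition}

\subsection{Avoiding a vertex}
For a vertex $w$ of a complex $Y$, let $Y-w$ be the subcomplex of faces not
containing $w$. The {\it link} of $w$ is $\{\tau\in Y-w:\ \tau\cup w\in Y\}$.
The next lemma is standard.

\begin{lemma}\label{lm:push}
Let $r\ge0$ and suppose that the link $\Lambda$ of $w$ in $Y$ is
$(r-1)$-connected. Then every map $f\colon S^i\to Y$ with $i\le r$ is homotopic
to a map into $Y-w$.
\end{lemma}

\begin{proof}
The complex $Y$ is the union of $Y-w$ and the cone $C=w*\Lambda$, which meet in
$\Lambda$. We may assume that $f$ is simplicial, so that $B=f^{-1}(C)$ and
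$B_0=f^{-1}(\Lambda)$ are subcomplexes of the sphere. As $\dim B\le r$, the map
$f|_{B_0}$ extends, simplex by simplex, to a map $g\colon B\to\Lambda$. As $C$
is contractible, $f|_B$ is homotopic to $g$ in $C$ relative to $B_0$. Extend
this homotopy by the constant one on $f^{-1}(Y-w)$.
\end{proof}

\subsection{The connectivity theorem}

\begin{theorem}\label{thm:conn}
For $r\ge-1$, every $3^{r+1}$-extendable complex $K$ is $r$-connected.
\end{theorem}

\begin{proof}
An apex for $L=\{\emptyset\}$ is a vertex of $K$. This settles the case $r=-1$.
Let $r\ge0$ and argue by induction on $r$. Fix a vertex $v$. For a set $A$ of
vertices containing $v$, consider the subcomplex
\[
K_A=\{\sigma\in K:\ (\sigma\cap A)\cup v\in K\}.
\]
If $A=\{v\}$ then $K_A=K$. If $A$ consists of all the vertices then $K_A$ is the
closed star of $v$, which is contractible. Adding the vertices to $A$ one by
one, we see that it suffices to prove the following: for a vertex $w\notin A$,
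every map $S^i\to K_A$ with $i\le r$ is homotopic to a map into $K_{A\cup w}$.

Now $K_A-w\subseteq K_{A\cup w}$. By Lemma \ref{lm:push} and induction, we need
only check that the link of $w$ in $K_A$, namely
\[
\Lambda=\{\tau:\ w\notin\tau,\ \ \tau\cup w\in K,\ \ (\tau\cap A)\cup v\in K\},
\]
is $3^r$-extendable. Let $L\subseteq\Lambda$ be a subcomplex with $|L|\le3^r$.
The sets
\[
\tau,\qquad \tau\cup w,\qquad (\tau\cap A)\cup v\qquad\quad(\tau\in L)
\]
form a subcomplex $L'\subseteq K$ with $|L'|\le 3|L|\le3^{r+1}$. Let $x$ be an
apex for $L'$ in $K$. Then $x\ne w$ and $x$ is not a vertex of $L$. For
$\tau\in L$ we have
\[
\tau\cup x\cup w\in K\quad\mbox{and}\quad
((\tau\cup x)\cap A)\cup v\subseteq(\tau\cap A)\cup v\cup x\in K.
\]
Hence $\tau\cup x\in\Lambda$, and $x$ is an apex for $L$ in $\Lambda$.
\end{proof}

\begin{remark}
Property $Q_r$ is a little weaker than $3^{r+1}$-extendability: it also bounds
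the number of vertices of $L$, and it allows the apex to lie in $L$. Thus
Theorem \ref{thm:conn} is a special case of \cite[Theorem 8]{BF}. For random
complexes nothing is lost, since Theorem \ref{thm:conn} and Lemma \ref{lm:ext}
below give the same connectivity as \cite[Corollary 10]{BF}.
\end{remark}

\section{Random simplicial complexes and extendability}

\subsection{The model}
To each non-empty set $\sigma\subseteq[n]$ attach a random variable
$\xi_\sigma\in\{0,1\}$, equal to $1$ with probability $p_\sigma$, all these
variables being independent. The random complex is
\[
X=\{\sigma\subseteq[n]:\ \xi_\tau=1\mbox{ for all non-empty }
\tau\subseteq\sigma\}.
\]
It contains a given complex $L$ with probability
$\prod_{\emptyset\ne\sigma\in L}p_\sigma$, so this is the model of \cite{FMN}
and \cite{BF}. From now on we assume the {\it medial regime}:
\[
0<p\le p_\sigma\le P<1,
\]
where $p$ and $P$ do not depend on $n$. The $p_\sigma$ are otherwise arbitrary.
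We write $\Prob$ for probability and $f_k$ for the number of $k$-dimensional
simplexes of $X$.

\subsection{Connectivity, dimension and size}
The following union bound is of the same kind as \cite[Theorem 9]{BF}.

\begin{lemma}\label{lm:ext}
If $m=m(n)\ge1$ is an integer with $p^m\ge n^{-1/2}$, then $X$ is
$m$-extendable, a.a.s.
\end{lemma}

\begin{proof}
Fix a complex $L$ with vertices in $[n]$ and $|L|\le m$. For each $x\in[n]$
outside $L$, the event that $\xi_{\sigma\cup x}=1$ for all $\sigma\in L$ has
probability at least $p^m$. There are at least $n-m$ such events, and they are
independent because they involve disjoint sets of variables. If $L\subseteq X$
and one of them occurs, then $L$ has an apex in $X$. Each face of $L$ has fewer
than $m$ vertices, so there are at most $(n^m)^m$ choices for $L$. Therefore $X$
fails to be $m$-extendable with probability at most
\[
n^{m^2}(1-p^m)^{n-m}\le\exp\bigl(m^2\ln n-(n-m)n^{-1/2}\bigr).
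\]
This tends to $0$, since $m=O(\ln n)$.
\end{proof}

For the rest of the paper $n$ is large and
\[
r=\lfloor 0.6\log_2\ln n\rfloor.
\]
Since $3^{0.6}<2$, we have
\begin{equation}\label{eq:r}
2^r\le(\ln n)^{0.6},\qquad 3^{r+1}=o(\ln n),\qquad 4^{r+1}\ge(\ln n)^{1.2}.
\end{equation}

\begin{corollary}\label{cor:basic}
A.a.s.\ the following statements hold:
\begin{enumerate}
\item[(a)] $X$ is $r$-connected;
\item[(b)] $\dim X\le2r$;
\item[(c)] $f_r\ge\sqrt n$.
\end{enumerate}
\end{corollary}

\begin{proof}
By (\ref{eq:r}) and Lemma \ref{lm:ext}, the complex $X$ is a.a.s.\
$3^{r+1}$-extendable. Then Theorem \ref{thm:conn} gives (a).

The expected number of simplexes with $2r+2$ vertices is at most
$n^{2r+2}P^{4^{r+1}-1}$, which tends to $0$ by (\ref{eq:r}). This gives (b). A
sharper estimate can be found in \cite{FM}.

By extendability, every simplex of $X$ with at most $r$ vertices lies in a
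larger one. So every vertex lies in an $r$-simplex, and $(r+1)f_r\ge f_0$. The
variable $f_0$ has mean at least $pn$ and variance at most $n$. By Chebyshev's
inequality $f_0\ge pn/2$, a.a.s., and (c) follows.
\end{proof}

\section{Category and topological complexity}\label{sec:tc}

Let $Y$ be a connected complex. Its Lusternik--Schnirelmann category $\cat(Y)$
is the least $k$ such that $Y$ can be covered by $k+1$ open sets whose
inclusions are null-homotopic. Its topological complexity $\tc(Y)$ is the least
$k$ such that $Y\times Y$ can be covered by $k+1$ open sets on each of which the
two projections to $Y$ are homotopic. We use three classical facts.
\begin{enumerate}
\item[(i)] If $Y$ is $s$-connected, $s\ge0$, then $\cat(Y)\le\dim Y/(s+1)$; see
\cite{Gro}, \cite{CLOT}.
\item[(ii)] $\tc(Y)\le2\,\cat(Y)$; see \cite[Theorem 5]{Far0}.
\item[(iii)] If the kernel of the cup product
$H^*(Y;\Q)\otimes H^*(Y;\Q)\to H^*(Y;\Q)$ contains $k$ elements with non-zero
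product, then $\tc(Y)\ge k$; see \cite[Theorem 7]{Far0}.
\end{enumerate}
The following consequence of (iii) is well known; compare \cite{GLO} and
\cite[Lemma 17]{BF}.

\begin{lemma}\label{lm:tc}
If $Y$ is connected and $|\chi(Y)|\ge3$, then $\tc(Y)\ge2$.
\end{lemma}

\begin{proof}
The Betti numbers of $Y$ in positive degrees add up to at least
$|\chi(Y)-1|\ge2$. Choose linearly independent homogeneous classes
$a,b\in H^{>0}(Y;\Q)$. The component of
$(a\otimes1-1\otimes a)(b\otimes1-1\otimes b)$ in $H^{>0}\otimes H^{>0}$ is
$-a\otimes b\pm b\otimes a\ne0$, so (iii) applies with $k=2$.
\end{proof}

We can now state the main result. Its proof is given in \S\ref{sec:proof}.

\begin{theorem}\label{thm:main}
A random simplicial complex $X$ in the medial regime satisfies $\cat(X)=1$ and
$\tc(X)=2$ with probability tending to $1$ as $n\to\infty$.
\end{theorem}

\section{Anti-concentration of the Euler characteristic}

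Put $\delta=p(1-P)>0$. The next estimate is a classical one, of
Kolmogorov--Rogozin type; we recall its proof.

\begin{lemma}\label{lm:anti}
Let $S$ be a sum of $N\ge1$ independent Bernoulli variables with parameters in
$[p,P]$. Then $\Prob(S=j)\le(\delta N)^{-1/2}$ for every integer $j$.
\end{lemma}

\begin{proof}
For $t\in[p,P]$ and $|\theta|\le\pi$ one has
\[
|1-t+te^{i\theta}|^2=1-4t(1-t)\sin^2(\theta/2)\le e^{-4\delta\theta^2/\pi^2}.
\]
Hence, by Fourier inversion,
\[
\Prob(S=j)\le\frac1{2\pi}\int_{-\pi}^{\pi}|\mathbb E\,e^{i\theta S}|\,d\theta
\le\frac1{2\pi}\int_{-\infty}^{\infty}e^{-2\delta N\theta^2/\pi^2}\,d\theta
=\sqrt{\frac{\pi}{8\delta N}}.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:euler}
A random simplicial complex $X$ in the medial regime satisfies
$|\chi(X)|\ge\exp\bigl((\ln n)^{1/3}\bigr)$, a.a.s.
\end{theorem}

\begin{proof}
Let $\chi_k$ be the Euler characteristic of the $k$-skeleton of $X$, so that
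\begin{equation}\label{eq:chi}
\chi_k=\chi_{k-1}+(-1)^kf_k.
\end{equation}
We first show that, a.a.s.,
\begin{equation}\label{eq:key}
f_k\le r^4(|\chi_k|+1)^2\quad\mbox{for all}\quad k=r,r+1,\dots,2r.
\end{equation}

Fix $k$ and condition on the variables $\xi_\sigma$ with $\dim\sigma<k$. They
determine $\chi_{k-1}$. They also determine which sets of $k+1$ elements have
all their proper subsets in $X$; let $N$ be the number of these sets. Then $f_k$
is the sum of the $N$ corresponding variables $\xi_\sigma$, which are
independent of the conditioning. In particular $f_k\le N$. So the $k$-th
inequality in (\ref{eq:key}) can fail only if $N\ge1$ and
\[
|\chi_k|+1<\sqrt N/r^2.
\]
This allows at most $2\sqrt N/r^2$ values of $\chi_k$. By (\ref{eq:chi}) and
Lemma \ref{lm:anti}, each value has conditional probability at most
$(\delta N)^{-1/2}$. Thus, whatever $N$ is, the inequality fails with
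probability at most $2/(r^2\sqrt\delta)$. Summing over the $r+1$ values of $k$
proves (\ref{eq:key}), since $r\to\infty$.

Now suppose that (\ref{eq:key}) and statements (b), (c) of Corollary
\ref{cor:basic} hold. Set
\[
z_k=2r^4(|\chi_k|+1)\ge2.
\]
Then (\ref{eq:key}) reads $2r^4f_k\le z_k^2/2$, and (\ref{eq:chi}) gives
\[
z_{k-1}\le z_k+2r^4f_k\le z_k+z_k^2/2\le z_k^2\quad\mbox{for}\quad r<k\le2r.
\]
Iterating this inequality $r$ times and using (c), we obtain
\[
\sqrt n\le f_r\le z_r^2\le z_{2r}^{\,2^{r+1}}.
\]
By (\ref{eq:r}) it follows that
$\ln z_{2r}\ge2^{-r-2}\ln n\ge\frac14(\ln n)^{0.4}$. Finally, (b) shows that
$z_{2r}=2r^4(|\chi(X)|+1)$. As $r=O(\ln\ln n)$, the stated bound holds for all
large $n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\begin{proof}
By Corollary \ref{cor:basic} and Theorem \ref{thm:euler}, a.a.s.\ the complex
$X$ is $r$-connected, has dimension at most $2r$ and satisfies $|\chi(X)|\ge3$.
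Then (i) gives $\cat(X)\le2r/(r+1)<2$. Together with Lemma \ref{lm:tc} and (ii)
this yields
\[
2\le\tc(X)\le2\,\cat(X)\le2.\qedhere
\]
\end{proof}

\section{Open questions}

Theorem \ref{thm:euler} shows that $X$ has a large amount of rational homology,
but it does not say in which degree. This suggests two questions about
arbitrary parameters in the medial regime.

1. By \cite{FM} and Corollary \ref{cor:basic}, the degrees carrying homology lie
in a range of width $O(\ln\ln n)$. Is the number of non-zero Betti numbers of
$X$ a.a.s.\ bounded in terms of $p$ and $P$ alone?

2. Is $X$ a.a.s.\ homotopy equivalent to a wedge of spheres, possibly of
different dimensions?

\end{document}
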